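# Downwind fronts and infinite entropy in the dynamics of biocrust and vegetation on sand dunes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the model of Yizhaq and Ashkenazy for vegetation and biocrust cover on sand dunes. Simulations of this model suggested that its fronts are carried by the wind and that it may be chaotic. For strong wind advection, we prove that a uniform upwind state, stationary or oscillating, replaces whatever cover lies downwind, at a velocity of the order of the advection coefficient. We then omit the two erosion terms and keep the published values of all other parameters. In the bistable regime, we prove that both front types advance downwind, however irregular the initial front. In the oscillatory regime, we prove that the model has infinite topological entropy: under a constant climate, every sequence of sufficiently small vegetation anomalies, recorded at one site every 30 years, is produced exactly by some solution. For strong advection, this kind of chaos appears before the uniform oscillations set in.

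## 1. Introduction

Whether a sand dune is active or fixed depends largely on wind power and on surface cover [1]. Vegetation shelters the sand once it exceeds a critical cover [2], and biocrust binds the grains together [3]. Both are damaged by moving sand, and they compete for the bare surface. Since dune deposits serve as climate archives [4], it is important to know how much variability these feedbacks can produce on their own.

A space-independent model of the two cover types was shown to be bistable [5] and to support relaxation oscillations [6]. Yizhaq and Ashkenazy [7] added dispersal and the wind terms of [8]. In their simulations, fronts drifted downwind, mainly through advection. In the oscillatory regime, strong winds produced irregular domains and a sensitivity to initial conditions, which they read as an indication of chaos. A later study found similar complexity in two dimensions [9]. These findings are numerical and concern particular initial conditions. To our knowledge, none has been proved.

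Related mechanisms are known in other settings. Advection of one species relative to another can destabilize a uniform state [10], and an instability that is swept downstream amplifies upstream noise [11]. Exponential weights are a classical tool for such problems [12]. The closest rigorous work is that of Zelik [13], who obtained infinite temporal entropy for reaction–diffusion systems with a strong linear drift common to all components. We borrow his idea of treating upstream-growing waves as free time signals. His setting does not cover the dune model, where the advection is nonlinear and does not act on the biocrust.

In the current work, we prove downwind propagation for the complete model with strong advection (Theorem 1). We then give an inequality that can be checked at a given advection strength, and verify it for published parameter values without the erosion terms. This yields the direction of both bistable fronts (Theorem 2) and infinite entropy (Theorem 3).

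## 2. The model

Let $v$ and $b$ be the vegetation and biocrust covers, and let $s=1-v-b$. With the wind blowing toward increasing $x\in\mathbb R$, the model of [7] is

$$
\begin{aligned}
v_t+a\,vv_x&=\delta_v v_{xx}+F(v,b)-\beta_v\,{\rm DP}\,|g_x|\,v,\\
b_t&=\delta_b b_{xx}+G(v,b)-\beta_b\,{\rm DP}\,|g_x|\,b .
\end{aligned}\tag{1}
$$

Here DP is the drift potential and $a=\kappa\,{\rm DP}^{2/3}$ is the advection coefficient. The sand flux is $g={\rm DP}\,H(v)s$, with $H(v)=\frac12[1+\tanh d(v_c-v)]$. We call the $\beta$ terms the erosion terms. The local dynamics is

$$
\begin{aligned}
F&=P(v)s-(m+\phi_vb)v, & P(v)&=\alpha_v(v+\eta_v)-e_vH(v)v,\\
G&=(h+k(v)b)s-(\mu_b+\phi_bv)b, & k(v)&=\alpha_b-e_bH(v),
\end{aligned}
$$

where $e_{v,b}=\varepsilon_{v,b}{\rm DP}$, $m=\gamma{\rm DP}^{2/3}+\mu_v$ and $h=\alpha_b\eta_b$. All constants are positive, except that $\beta_v,\beta_b$ may vanish. An *equilibrium* is a zero $E=(v_*,b_*)\in(0,1)^2$ of $(F,G)$ with $s>0$.

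The published values, in meters and years, are given in the captions of figures 1 and 2 of [7]:

- $\alpha_v=0.15(1-e^{-(p-50)/100})$ and $\alpha_b=0.015(1-e^{-(p-20)/50})$, with precipitation $p$ in mm/yr;
- $\eta_v=0.2$ (the first of the two values listed there), $\eta_b=0.1$, $v_c=0.3$, $d=15$;
- $\varepsilon_v=10^{-3}$, $\varepsilon_b=10^{-4}$, $\gamma=8\cdot10^{-4}$, $\mu_v=0.02$, $\mu_b=10^{-4}$, $\phi_v=\phi_b=0.01$;
- $\kappa=0.1$, $\delta_v=0.1$, $\delta_b=0.2$.

We assume throughout that $P(1)\ge0$ and $e_b\le\alpha_b(1+\eta_b)+\phi_b$. For the published values this holds when $p\ge150$ and ${\rm DP}\le250$. Then $(F,G)$ does not point out of $[0,1]^2$. The erosion terms vanish on the sides $v=0$ and $b=0$, respectively, and are nonpositive on the opposite sides. By the maximum principle [14], $C^1_b$ initial data in this square give global solutions in it. If $\beta_v=\beta_b=0$, the same holds for any rectangle out of which $(F,G)$ does not point. We do not require $s\ge0$ along solutions.

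Since $G$ is quadratic in $b$,

$$
G(v,b)=\frac{b}{b'}G(v,b')-(b-b')\Big[k(v)b+\frac{h(1-v)}{b'}\Big]\qquad(b'>0).\tag{2}
$$

This identity provides the damping of the biocrust, which the wind does not carry away.

We also use two standard facts [15] about systems $z_t-{\rm diag}(\delta_v,\delta_b)z_{xx}=A_1z_x+A_0z$ with bounded measurable coefficients. First,

$$
|z(x,t)|+|z_x(x,t)|\le C\|z\|_{L^2((x-1,x+1)\times(t-1,t))}.\tag{3}
$$

Second, if the initial data and any bounded forcing vanish on a half-line, then $z$ and $z_x$ decay along it faster than any exponential, locally uniformly in $t$. This justifies the weighted integrations by parts below.

## 3. Results

### 3.1. Front dynamics under strong advection

Call a space-independent solution $\bar U(t)=(\bar v,\bar b)\in[0,1]^2$ *admissible* if

$$
v_0:=\inf_t\bar v>0,\qquad \inf_t\bar b>0,\qquad r:=\inf_t\Big[\frac{h(1-\bar v)}{\bar b}+\min(k(\bar v),0)\Big]>0 .
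$$

Every equilibrium is admissible, because (2) gives $k(v_*)+h(1-v_*)/b_*=-G(v_*,1)/(1-b_*)>0$. If $e_b\le\alpha_b$, so is every periodic orbit in $(0,1)^2$, in any phase.

**Theorem 1.** *Let $\bar U$ be admissible, and suppose that $\ell:=\beta_b{\rm DP}^2$ satisfies $\ell^2\le\delta_br$. There are positive constants $a_0,\sigma,\Lambda,K_2$, independent of $\kappa$, with the following property. Let $a\ge a_0$, and let $U=(v,b)$ be any solution of (1) with $C_b^1$ initial data in $[0,1]^2$.*

*(a) If $U(x,0)=\bar U(0)$ for $x\le0$, then $|U-\bar U|+|U_x|\le Ce^{\Lambda(x-\sigma at)/a}$ for $t\ge1$.*

*(b) If $U(x,0)=\bar U(0)$ for $x\ge x_1$, then $|U-\bar U|+|U_x|\le Ce^{-(x-(a+K_2)t)}$ for $t\ge1$.*

*Proof.* Put $u=v-\bar v$ and $w=b/\bar b-1$. By (2),

$$
w_t=\delta_bw_{xx}-\Big[k(\bar v)b+\frac{h(1-\bar v)}{\bar b}\Big]w+\frac{G(v,b)-G(\bar v,b)}{\bar b}-\beta_b{\rm DP}|g_x|\frac b{\bar b},
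$$

and the bracket is at least $r$. Also $g_x={\rm DP}[(H's-H)u_x-H\bar bw_x]$. Let $\|\cdot\|$ be the norm of $L^2(e^{-2\lambda x}dx)$. Integration by parts gives, with $K$ independent of $a$ and $\lambda$,

$$
\begin{aligned}
\tfrac12\tfrac{d}{dt}\|u\|^2&\le-I-\delta_v\|u_x\|^2+(2\delta_v\lambda^2+K)\|u\|^2+K(\|w\|+\|u_x\|+\|w_x\|)\|u\|,\\
\tfrac12\tfrac{d}{dt}\|w\|^2&\le-\delta_b\|w_x\|^2+(2\delta_b\lambda^2-r)\|w\|^2+(K\|u\|+K\|u_x\|+\ell\|w_x\|)\|w\|,
\end{aligned}
$$

where $I=\frac{\lambda a}{3}\int(\bar v+2v)u^2e^{-2\lambda x}dx$ comes from the advection.

Set $\theta=\min(1,r\delta_v/4K^2)$ and $W=\frac12(\|u\|^2+\theta\|w\|^2)$. By Young's inequality, we absorb each of the four gradient products in half of the corresponding diffusion term. The products $\theta K\|u_x\|\|w\|$ and $\theta\ell\|w_x\|\|w\|$ then cost at most $\theta r\|w\|^2/8$ and $\theta r\|w\|^2/2$. We allow another $\theta r\|w\|^2/8$ for $(1+\theta)K\|u\|\|w\|$. Hence

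$$
W'\le-I+(K_1+2\delta_v\lambda^2)\|u\|^2+\theta(2\delta_b\lambda^2-r/4)\|w\|^2,\tag{4}
$$

with $K_1=K+8K^2/(\theta r)+K^2/(2\delta_v)+K^2/(2\theta\delta_b)$.

Let $\delta=\max(\delta_v,\delta_b)$. For (a), take $\Lambda=3(K_1+r/4)/v_0$, $\lambda=\Lambda/a$ and $a_0=4\Lambda\sqrt{\delta/r}$. Then $I\ge(K_1+r/4)\|u\|^2$ and $2\delta\lambda^2\le r/8$, so $W'\le-rW/4$. The erosion terms are bounded multiples of $u_x$ and $w_x$, so (3) applies and gives (a) with $\sigma=r/(8\Lambda)$.

For (b), take $\lambda=-1$. Then $-I\le a\|u\|^2$, so $W'\le2(a+K_2)W$ with $K_2=K_1+2\delta$. Apply (3) again. ∎

Consider a front between two states that satisfy these hypotheses. Up to exponential tails, it is confined to the wedge

$$
\sigma at\le x\le(a+K_2)t .
$$

Its velocity is therefore of order $\kappa{\rm DP}^{2/3}$, whichever state lies upwind. Any irregular domains remain in the wedge, and each fixed site eventually follows the upwind state, including its phase. Since $v_x$ is bounded, the total variation of $v$ (the measure $L_y$ of [7]) grows at most linearly in time.

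### 3.2. Front dynamics in the bistable domain

The constant $a_0$ is crude, so the published $\kappa$ requires a sharper estimate. From here on, $\beta_v=\beta_b=0$, $u=v-v_*$ and $w=b-b_*$.

Let $E$ lie in the interior of a closed rectangle $\mathcal R=[v_-,v_+]\times[b_-,b_+]$ out of which $(F,G)$ does not point. Consider $C^2$ functions $V_1(v)$ and $V_2(b)$, defined near the sides of $\mathcal R$, with $V_i''>0$ and with $V_i=V_i'=0$ at $E$. We say that $E$ satisfies the **downwind condition** if, for some such pair and some $\lambda,\sigma_0>0$,

$$
\mathcal D:=2\lambda a\int_{v_*}^{v}V_1'(y)\,y\,dy-\lambda^2\Big(\delta_v\frac{V_1'^2}{V_1''}+\delta_b\frac{V_2'^2}{V_2''}\Big)-V_1'F-V_2'G\ \ge\ \sigma_0(u^2+w^2)\tag{5}
$$

on $\mathcal R$. Integrating by parts and using $2\lambda V_i'y-V_i''y^2\le\lambda^2V_i'^2/V_i''$, we find that solutions of (1) obey

$$
\frac d{dt}\int(V_1+V_2)e^{-2\lambda x}dx\le-\int\mathcal D\,e^{-2\lambda x}dx.\tag{6}
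$$

We examine two published cases: set I (figure 2 of [7], bistable) and set II (figure 8 of [7], irregular).

**Table 1.** The two parameter sets. The last four rows refer to the equilibrium $E_1$ with low vegetation cover. The constants $c_i$ are defined below.

| | Set I | Set II |
|---|---|---|
| $p$, DP | 300, 120 | 370, 180 |
| $\alpha_v,\ \alpha_b$ | 0.137687, 0.014945 | 0.143886, 0.014986 |
| $m,\ a$ | 0.039463, 2.43288 | 0.045504, 3.18798 |
| $\mathcal R$ | $[0.24,0.70]\times[0.08,0.46]$ | $[0.18,0.65]\times[0.11,0.43]$ |
| $v_*$; $b_*$ | [0.274, 0.275]; [0.4441, 0.4444] | [0.280, 0.281]; [0.3447, 0.3462] |
| $c_1$ | [0.0554, 0.0562] | [0.0276, 0.0290] |
| $c_2$ | [0.0866, 0.0869] | [0.0854, 0.0859] |
| $c_3$ | [0.00891, 0.00896] | [0.00610, 0.00617] |

Write $F=Q(v)(B(v)-b)$, with $Q=P+\phi_vv$ and $B=[P(1-v)-mv]/Q$. The equilibria are located by sign changes of $G(v,B(v))$. Set I also has the vegetation-dominated equilibrium $E_3\in[0.675,0.676]\times[0.0973,0.0984]$.

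**Theorem 2.** *The downwind condition holds for $E_1$ and $E_3$ in set I, and for $E_1$ in set II. In each case there is a $c>0$ such that every solution with $C^1_b$ initial data in $\mathcal R$, equal to the equilibrium for $x\le0$, converges to it exponentially and uniformly on $x\le ct$. In particular, both fronts of set I advance downwind.*

*Proof.* By (5) and (6), the weighted integral decays exponentially, and (3) then gives the convergence. It remains to check the rectangles and (5).

*The rectangles.* In set I, $B(v_-)>0.464$ and $B(v_+)<0.074$. In set II, $B(v_-)>0.432$ and $B(v_+)<0.103$. Hence $F$ points inward.

To see that $G(v,b_-)>0$, split the range at $v=0.45$ and bound each monotone factor of $G$ by its endpoint value. For $v\ge1-b_+$, the inequality $G(v,b_+)<0$ is immediate. For smaller $v$, use that $k$ is convex below $0.3$ and concave above. Bound it by its chord on $[v_-,0.3]$, and by its tangent at $0.32$ when $v\ge0.3$. The resulting quadratic upper bounds for $G(v,b_+)$ have maxima below $-3\cdot10^{-5}$ in both sets.

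*The equilibrium $E_1$.* Let $n=1-b_*-v$ and $S(v)=(H(v_*)-H(v))/u$. Subtracting the equilibrium equations gives $F(v,b_*)=Au$ and $G(v,b_*)=\Gamma u$, where

$$
A=(c_1+e_vSv)n-c_2,\qquad \Gamma=e_bb_*Sn-c_3,
$$

$$
c_1=\alpha_v-e_vH(v_*),\quad c_2=P(v_*)+m+\phi_vb_*,\quad c_3=h+(k(v_*)+\phi_b)b_* .
$$

Put $\hat v=\max(v,v_*)$, and choose $V_1'=u/\hat v$ and $V_2'=\theta b_*w/b$. This is a variant of Volterra's Lyapunov function [16]. Using $F=Au-Qw$ and (2), we obtain $\mathcal D\ge Xu^2+Zuw+\theta Yw^2$, with

$$
X=\lambda a\min\Big(1,\frac{v_*+2v}{3v_*}\Big)-\frac{\delta_v\lambda^2}{v_*}-\frac A{\hat v},\qquad
Y=k(v)b_*+\frac{h(1-v)}{b_+}-\delta_b\lambda^2,\qquad
Z=\frac Q{\hat v}-\theta\Gamma .
$$

These coefficients depend only on $v$. It suffices that $X,Y>0$ and $|Z|<2\sqrt{\theta XY}$ on $[v_-,v_+]$. Table 2 establishes this with $\lambda=0.09$. Its entries follow from table 1 and endpoint values, using these facts:

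- $H$ and $n$ decrease, and $k$ increases. The product $vn$ is a parabola with its maximum at $(1-b_*)/2$.
- $S$ is the mean of the unimodal function $|H'|$ between $v_*$ and $v$. It rises up to a point of $(0.30,0.32)$, then falls, and never exceeds $7.5$.
- $Q$ increases on $[v_-,v_*]$. For $v\ge v_*$, we bound the monotone terms of $Q/v=\alpha_v(1+\eta_v/v)+\phi_v-e_vH$ separately.

For example, on $[0.30,0.32]$ in set II, we have $7.2\le S\le7.5$, $n\le0.3553$ and $vn\le0.1073$. This gives $A\le0.0698$ and $X\ge0.051$.

**Table 2.** Bounds for $E_1$, with $\theta=20$ in set I and $\theta=14$ in set II.

| Set | Range of $v$ | $X\ge$ | $10^3Y\ge$ | $\lvert Z\rvert\le$ | $2\sqrt{\theta XY}\ge$ |
|---|---|---|---|---|---|
| I | $[0.24,v_*]$ | 0.225 | 2.7 | 0.197 | 0.220 |
| I | $[v_*,0.32]$ | 0.219 | 3.5 | 0.225 | 0.247 |
| I | [0.32, 0.38] | 0.234 | 5.1 | 0.299 | 0.308 |
| I | [0.38, 0.44] | 0.286 | 6.3 | 0.349 | 0.379 |
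| I | [0.44, 0.52] | 0.321 | 6.4 | 0.380 | 0.405 |
| I | [0.52, 0.62] | 0.342 | 6.2 | 0.400 | 0.411 |
| I | [0.62, 0.70] | 0.354 | 5.9 | 0.403 | 0.408 |
| II | [0.18, 0.20] | 0.242 | 0.29 | 0.051 | 0.062 |
| II | [0.20, 0.23] | 0.172 | 0.31 | 0.045 | 0.054 |
| II | [0.23, 0.26] | 0.100 | 0.59 | 0.048 | 0.057 |
| II | $[0.26,v_*]$ | 0.060 | 1.2 | 0.040 | 0.063 |
| II | $[v_*,0.30]$ | 0.043 | 1.9 | 0.045 | 0.067 |
| II | [0.30, 0.32] | 0.051 | 2.8 | 0.064 | 0.089 |
| II | [0.32, 0.34] | 0.079 | 3.6 | 0.101 | 0.126 |
| II | [0.34, 0.36] | 0.111 | 4.3 | 0.142 | 0.163 |
| II | [0.36, 0.40] | 0.162 | 4.7 | 0.204 | 0.206 |
| II | [0.40, 0.45] | 0.249 | 5.1 | 0.245 | 0.266 |
| II | [0.45, 0.50] | 0.316 | 5.2 | 0.266 | 0.303 |
| II | [0.50, 0.65] | 0.343 | 4.7 | 0.298 | 0.300 |

*The equilibrium $E_3$.* Now let the starred quantities refer to $E_3$. Take $V_1=u^2/2$, $V_2=\theta w^2/2$, $\theta=9$ and $\lambda=0.11$. Split $G$ as $G(v_*,b)+[G(v,b)-G(v_*,b)]$. Then $\mathcal D=Xu^2+Zuw+\theta Yw^2$, with

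$$
\begin{aligned}
X&=\lambda a(v_*+2v)/3-\delta_v\lambda^2-A,\\
Y&=k(v_*)b+h(1-v_*)/b_*-\delta_b\lambda^2,\\
Z&=Q+\theta\,[\,h+(k(v_*)+\phi_b)b-e_bSbs\,].
\end{aligned}
$$

Here $0<S\le2.7$, and $S<0.023$ wherever $s<0$. Also $vn\le0.2038$ and $c_2\ge0.1609$. It follows that

$$
X\ge0.029+0.316v,\qquad Y\ge0.0025+0.0149b,\qquad 0\le Z\le0.042+0.148v+0.225b .
$$

The geometric mean of two positive affine functions is concave, so we only need to compare these bounds at the four corners of $\mathcal R$. There, $Z<6\sqrt{XY}$ follows from $0.096<0.118$, $0.182<0.187$, $0.164<0.182$ and $0.250<0.290$. ∎

### 3.3. Irregular dynamics in the oscillatory domain

Let $J$ be the Jacobian of $(F,G)$ at $E$. Its entries satisfy $F_b=-Q(v_*)<0$ and, by (2), $G_b<0$. The linearization $\mathcal L$ of (1) acts on modes $e^{\nu x}$ through the matrix

$$
M(\nu)=\begin{pmatrix}\delta_v\nu^2-av_*\nu+F_v&F_b\\G_v&\delta_b\nu^2+G_b\end{pmatrix}.
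$$

Let $\Sigma(q)$ be the largest real part of an eigenvalue of $M(q+i\xi)$, over all real $\xi$. Thus $\Sigma(0)>0$ means that $E$ is linearly unstable.

A solution is *entire* if it is defined for all real $x$ and $t$. Let $\mathcal A$ be the set of profiles at $t=0$ of entire solutions with values in $\mathcal R$. Give it the topology of locally uniform convergence. By parabolic regularity and uniqueness, $\mathcal A$ is compact and (1) defines a continuous semiflow on it.

**Theorem 3.** *Let $\beta_v=\beta_b=0$. Suppose that $E$ satisfies the downwind condition and that $\Sigma(0)>0$. Then there is a $\tau_0$ such that, for each $\tau>\tau_0$, some $\rho>0$ has the following property. For every sequence $(y_j)_{j\in\mathbb Z}$ with $|y_j|\le\rho$, there is an entire solution with values in $\mathcal R$ such that*

$$
v(0,j\tau)=v_*+y_j\qquad\text{for all }j\in\mathbb Z .
$$

*The semiflow on $\mathcal A$ has infinite topological entropy. The hypotheses hold:*

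*(i) for $E_1$ in set II, at the published $\kappa=0.1$, with $\tau_0<29$ years;*

*(ii) for all sufficiently large $\kappa$, at any equilibrium where $F_v>0$ or where $J$ has an eigenvalue with positive real part.*

*Proof.* We write $|z|_1=|z|+|z_x|$. For $z=(v,b)-E$, equation (1) reads $z_t=\mathcal Lz+N(z)$. For small arguments,

$$
|N(z)-N(z')|\le C(|z|_1+|z'|_1)\,|z-z'|_1 .
$$

*Step 1: a band of amplified frequencies.* Let $\Pi={\rm diag}(V_1'',V_2'')$, evaluated at $E$. The quadratic part of (5) says that the Hermitian part of $\Pi M(\lambda)$ is negative definite. Replacing $\lambda$ by $\lambda+i\xi$ adds $-\xi^2\Pi\,{\rm diag}(\delta_v,\delta_b)$ to it. Hence $\Sigma(\lambda)<0$.

The function $\Sigma$ is continuous, so it has a largest zero $q_0$ in $(0,\lambda)$. For some real $\omega_0$, the equation

$$
\det(M(\nu)-i\omega)=0\tag{7}
$$

therefore has a root with ${\rm Re}\,\nu=q_0$. For no real $\omega$ is there a root with real part in $(q_0,\lambda]$.

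Equation (7) is a quartic in $\nu$ with constant leading coefficient. Its roots are continuous in $\omega$, and analytic off a finite set. So on some interval $\Omega$ near $\omega_0$ there is a smooth root with

$$
q_0/2<{\rm Re}\,\nu(\omega)\le q_0 .\tag{8}
$$

Since $F_b\ne0$, it has a smooth null vector $\mathbf e(\omega)$ with first component 1. Put $\tau_0=2\pi/|\Omega|$, and fix $\tau>\tau_0$.

*Step 2: the linear problem.* Take the indicator function of an interval of length $2\pi/\tau$ inside $\Omega$. Normalize it to unit mass and mollify it. The result is a $\chi\in C_c^\infty(\Omega)$ with $\int\chi e^{i\omega j\tau}d\omega=\delta_{j0}$. By (8), we can choose

$$
0<q_-<\min_{{\rm supp}\,\chi}{\rm Re}\,\nu,\qquad q_0<q_+<q<\min(2q_-,\lambda).
$$

Define

$$
\psi(x,t)={\rm Re}\int\chi(\omega)\,\mathbf e(\omega)\,e^{i\omega t+\nu(\omega)x}d\omega .
$$

Two integrations by parts in $\omega$ give $|\psi|_1\le C(e^{q_-x}+e^{q_+x})/(1+t^2)$.

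Let $\epsilon$ be small and $L$ large, and put $\rho_1=\epsilon e^{-q_+L}$. For a finite sequence $y=(y_j)_{|j|\le j_0}$ with $|y_j|\le\rho_1$, set $\Psi=\sum_jy_j\psi(x,t-j\tau)$. Then $\Psi_t=\mathcal L\Psi$, the first component of $\Psi(0,j\tau)$ is $y_j$, and

$$
|\Psi|_1\le C\epsilon e^{q_-(x-L)}\qquad(x\le L+1).
$$

The constants here and below are independent of $\epsilon$, $L$, $j_0$ and $y$.

*Step 3: the nonlinear problem upwind.* Let $\zeta(x)$ be a fixed smooth cutoff, translated so that it equals 1 for $x\le L$ and 0 for $x\ge L+1$. We solve

$$
\Xi(t)=\int_0^\infty e^{t'\mathcal L}\big[\zeta N(\Psi+\Xi)(t-t')\big]dt'\tag{9}
$$

in the norm $\|\Xi\|_q=\sup_{x,t}e^{-q(x-L)}|\Xi|_1$.

The constant-coefficient operator $e^{-qx}\mathcal Le^{qx}$ generates an analytic semigroup on bounded uniformly continuous functions [17], and its spectral bound is $\Sigma(q)<0$. This semigroup maps $C^0$ to $C^1$ with norm at most $C(1+t'^{-1/2})e^{-ct'}$, for some $c>0$.

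Since $q<2q_-$, the right side of (9) has norm at most $C\epsilon^2$ on the ball $\|\Xi\|_q\le\epsilon$. Its Lipschitz constant there is at most $C\epsilon$. For small $\epsilon$, it therefore has a fixed point with $\|\Xi\|_q\le C\epsilon^2$, depending continuously on $y$. By parabolic regularity, $E+\Psi+\Xi$ solves (1) for $x<L$.

Put $\tilde\Psi=\zeta(x+1)(\Psi+\Xi)$. Then $|\tilde\Psi|_1\le C\epsilon$ everywhere. The residual $f=\tilde\Psi_t-\mathcal L\tilde\Psi-N(\tilde\Psi)$ is supported in $L-1\le x\le L$, and $|f|\le C\epsilon$.

*Step 4: control of the downwind region.* Solve (1) on the whole line, starting from $E+\tilde\Psi$ at time $-(j_0+1)\tau$. For small $\epsilon$, the solution starts and stays in $\mathcal R$. It need not stay close to $E$ downwind.

The difference $z=(u,w)=(v,b)-E-\tilde\Psi$ is initially zero and satisfies

$$
z_t=\mathcal Lz+N(z)-\big(a(\tilde\Psi_1u)_x,\,0\big)+O(\epsilon|z|)-f .
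$$

The point $E+z$ lies within $C\epsilon$ of $\mathcal R$. Since $E$ is interior to $\mathcal R$, inequality (5) holds on that neighborhood with $\sigma_0/2$, by continuity. Set

$$
W=\int(V_1+V_2)(E+z)\,e^{-2\lambda(x-L)}dx,
$$

which is comparable to the weighted integral of $|z|^2$. The extra transport term contributes $O(\epsilon W)$ to $W'$, because

$$
V_1'\,(\tilde\Psi_1u)_x=(\tilde\Psi_1V_1)_x+(\tilde\Psi_1)_x\,(uV_1'-V_1).
$$

The calculation leading to (6) now gives $W'\le-(c-C\epsilon)W+C\epsilon\sqrt W$, with $c>0$. Fix $\epsilon$ small enough for this and the previous steps. Then $W\le C\epsilon^2$ at all times.

Near $x=0$, $z$ solves a linear system with bounded coefficients and no forcing. Applying (3), with $z$ extended by zero to earlier times, gives $|z(0,t)|\le C\epsilon e^{-\lambda L}$. Since $q$ and $\lambda$ exceed $q_+$, we can fix $L$ so large that

$$
|v(0,j\tau)-v_*-y_j|\le C\epsilon^2e^{-qL}+C\epsilon e^{-\lambda L}\le\rho_1/2\qquad(|j|\le j_0).\tag{10}
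$$

*Step 5: exact values and entropy.* Put $\rho=\rho_1/2$, and let $y^0$ be a target sequence bounded by $\rho$. By (10), the continuous map

$$
y\mapsto\big(y^0_j+y_j-v(0,j\tau)+v_*\big)_{|j|\le j_0}
$$

sends the cube $[-\rho_1,\rho_1]^{2j_0+1}$ into itself. Brouwer's theorem gives a fixed point, and the corresponding solution takes the target values for $|j|\le j_0$. These solutions lie in $\mathcal R$. By interior parabolic estimates, a subsequence converges as $j_0\to\infty$ to an entire solution that takes all the target values.

Now choose any $\mathcal N\ge2$ distinct levels in $[-\rho,\rho]$. All $\mathcal N^{j}$ words of length $j$ in these levels occur. They give orbits of the time-$\tau$ map that are separated at a scale independent of $j$. The topological entropy is thus at least $\tau^{-1}\log\mathcal N$ for every $\mathcal N$, so it is infinite.

*Case (i).* The downwind condition holds by Theorem 2. Table 1 and the formulas for $A$, $\Gamma$ and $G$ give

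$$
0.0536\le F_v\le0.0567,\qquad -0.0044\le G_b\le-0.0042,
$$

$$
-4.1\cdot10^{-4}\le F_bG_v<0,\qquad 0.892\le av_*\le0.896 .
$$

Hence ${\rm tr}\,J>0$ and $\Sigma(0)>0$.

For $0.065\le q\le0.09$, both diagonal entries of $M(q+i\xi)$ have negative real part. A diagonal scaling makes the off-diagonal part skew-symmetric. So $\Sigma(q)<0$ there, and $q_0<0.065$.

For $\omega\in\Omega=(0.10,0.32)$, write (7) as

$$
\nu=\frac1{av_*}\Big[F_v-i\omega+\delta_v\nu^2-\frac{F_bG_v}{\delta_b\nu^2+G_b-i\omega}\Big].
$$

Consider the disc of radius $0.025$ about $(F_v-i\omega)/(av_*)$. On it, $|\nu|\le0.39$ and ${\rm Im}\,\nu^2<0$, so the denominator has modulus at least $0.1$. The right side maps the disc to within $0.022$ of its center, and its derivative is below $0.1$ in modulus. Its fixed point is smooth in $\omega$ and satisfies $0.034<{\rm Re}\,\nu<0.09$. Thus (8) holds, and $\tau_0=2\pi/0.22<29$.

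*Case (ii).* Take $\mathcal R=[0,1]^2$, $V_1=u^2/2$ and $V_2=w^2/2$. With $r$ as in section 3.1, identity (2) gives

$$
\mathcal D\ge(\lambda av_*/3-\delta_v\lambda^2-K)u^2-2K|uw|+(r-\delta_b\lambda^2)w^2,
$$

with $K$ independent of $a$. Choosing $\delta_b\lambda^2=r/2$ and then $a$ large yields (5).

If $J$ is unstable, then $\Sigma(0)>0$ for every $a$. If $F_v>0$, take $\xi=a^{-1/2}$. The first diagonal entry of $M(i\xi)$ grows like $\sqrt a$, while the others stay bounded. One eigenvalue therefore has real part $F_v+O(a^{-1/2})$, which is positive for large $a$. ∎

The threshold $F_v=0$ is sharp for the linear instability. If $F_v<0$ and $\det J>0$, a positive diagonal weight makes the Hermitian part of $M(i\xi)$ negative definite for all $\xi$ and $\kappa$. On the other hand, $F_v=-G_b>0$ at any Hopf bifurcation of the space-independent model. Case (ii) therefore also applies on the stable side of that bifurcation, where the equilibrium attracts all nearby uniform states.

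## 4. Discussion and Summary

We have given proofs of downwind front motion and of chaos in the dune model of [7]. Both rest on one property: the wind removes vegetation disturbances toward the downwind side, while biocrust disturbances are damped in place. This controls disturbances of large amplitude, without any monotonicity of the vegetation–biocrust interaction.

The results separate two situations for a record taken at one site. Under the hypotheses of Theorem 1, if the upwind cover is exactly uniform, the irregular domains pass by and the record becomes regular. In the setting of Theorem 3, the upwind cover carries small ripples that the wind amplifies, and the record can remain irregular forever. Two solutions can then agree at every past sampling time and have arbitrarily chosen small anomalies at all future ones. Irregular cover is thus possible in the model without any change in climate.

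Several questions remain open. Theorem 1 includes the erosion terms, but needs strong advection and a bound on $\beta_b$. Theorems 2 and 3 reach the published advection strength, but omit those terms. The effect of $\beta_v$ on front velocities was found to be minor in [7]; however, $|g_x|$ is not differentiable at a uniform state, and step 3 does not extend to it. We bound the front velocity without determining its exact value, and we do not estimate the amplitude $\rho$.

Finally, the entropy is a property of the set of all entire solutions. For large $\kappa$, it also arises from a saddle equilibrium in the bistable domain. It does not show that the particular runs in [7] are chaotic, nor that typical initial conditions are. Settling that would require a stability theory for the domains inside the moving wedge.
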